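\documentclass[a4paper,12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}

\title{Maximal acceleration without a background metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kinematical theories of maximal acceleration are built on a Lorentzian metric $h$ that their accelerated clocks do not measure. We prove that the bound on the acceleration already contains $h$. The world lines with proper acceleration below $A$, given only as subsets of the set of events, determine the topology, the smooth structure and the metric $A^2h$, in every dimension $n\geq2$ and with no causality condition. The Lorentzian and the Caianiello proper times arise as the arithmetic and the geometric mean of two rates obtained by counting light echoes. We also derive, from postulates that mention no metric, an exact covariant theory valid for all accelerations below the maximal one.
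\end{abstract}

\tableofcontents

\section{Introduction}

Several approaches to quantum gravity suggest that proper acceleration cannot be arbitrarily large \cite{PP,RV}. If such a bound is universal, it belongs to kinematics, like the bound on speed. One then expects a geometry of spacetime in which the maximal acceleration $A$ is part of the basic structure.

Geometries of this kind were proposed by Caianiello and his collaborators \cite{Cai,CFGS}, by Brandt \cite{Brandt}, by Schuller \cite{Schuller} and by Gallego Torrom\'e \cite{GT15}. They lead to the same proper time,
\begin{align}
d\tau=\sqrt{1-\frac{a^2}{A^2}}\;ds ,
\label{tau}
\end{align}
where the line element $ds$ and the proper acceleration $a$ are computed with a Lorentzian metric $h$.

\subsection{The problem of the background metric}

In their review of these theories, Gallego Torrom\'e and Nicolini \cite{GN} identified two difficulties. The first is a dichotomy. The physical time is $\tau$, but its definition needs $h$, and no operational method for obtaining $h$ was available. The second concerns the theory on the second jet bundle \cite{GT15}, which was designed to avoid the dichotomy. That theory is an expansion for $a\ll A$, and the Lorentzian character of its leading term is an additional assumption.

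The jet theory has since been extended to large accelerations \cite{GT19}. There, and in the most recent formulations \cite{GT26a,GT26b}, $h$ is the formal limit $A\to\infty$, or the metric probed by particles that are already known to be unaccelerated. As noted in \cite{GT19,GT26b}, this construction leads in general to a Finsler structure, and the Lorentzian case is adopted for simplicity. However, an observer cannot vary the constant $A$, and the notion of an unaccelerated particle refers to the connection of $h$.

\subsection{Reconstructions of the spacetime metric: a quick overview}

The closest results come from causality theory. Malament \cite{Mal}, building on Hawking, King and McCarthy \cite{HKM}, proved that the class of \emph{all} continuous timelike curves determines the topology and, for $n\geq3$, the smooth and conformal structures. We will use the following form of their work (see \cite[Theorem 1.1]{Braun} for this statement).

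\begin{quote}
\emph{HKMM theorem.} A bijection between distinguishing spacetimes of the same dimension $n\geq3$ that preserves the chronological relation in both directions is a smooth conformal diffeomorphism.
\end{quote}

This fails for $n=2$, and it leaves the conformal factor free. The factor can be fixed by further data, such as the time separation \cite{HKM}, the volume or the number of sampled events \cite{Braun}, or, up to a constant, the Zeeman topology \cite{Goebel}.

A second line of work starts from light rays and freely falling particles on a given manifold. It includes the axiomatics of Ehlers, Pirani and Schild \cite{EPS,MS} and the clocks of Marzke and Wheeler \cite{MW} and of Perlick \cite{Perlick}. All of these take the freely falling world lines as known. In Riemannian geometry, a related result states that diffeomorphisms preserving geodesic circles are conformal \cite{Vogel}.

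\subsection{Aim and scope}

We resolve both difficulties raised in \cite{GN}.

First, we show that the family of world lines allowed by a maximal acceleration determines the whole Lorentzian geometry, including its scale in units of $1/A$ (Theorem \ref{sharp}). The data contain no clock, light ray, free fall, topology or ordering of events. Compared with Malament's theorem, we use a much smaller class of curves, we obtain the metric instead of its conformal class, and we include $n=2$. For $n\geq3$ the metric is still determined up to a constant when the bound is not sharp (Theorem \ref{rough}). Proposition \ref{count} gives an explicit procedure that yields both $s$ and $\tau$.

Second, we characterize the covariant theories of maximal acceleration by four postulates on the second jet bundle (Theorem \ref{exist}). No expansion in $a/A$ is made, and the existence of a Lorentzian metric is a conclusion. We deal only with kinematics and do not discuss field equations or the value of $A$.

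\subsection{Notation}

The speed of light is $1$. Spacetimes $(M,h)$ are smooth, connected, of dimension $n\geq2$ and of signature $(1,-1,\dots,-1)$. They may contain closed timelike curves and need not be time orientable. For a timelike curve with unit tangent $u$, the proper acceleration is $a=(-h(D_uu,D_uu))^{1/2}$, where $D$ is the Levi-Civita connection. Primes refer to a second spacetime, and $p'=\Phi(p)$ when a map $\Phi$ is given. Bars $|\cdot|$ denote Euclidean norms in coordinates.

A chart $(t,\vec y)$ is called \emph{small} if $|d\vec y(v)|<2|dt(v)|$ for all timelike vectors $v$. Every event has a small chart. Any open subset $U$ of a small chart is stably causal, with time function $t$. We write $x\ll_Uy$ if a future directed timelike curve in $U$ runs from $x$ to $y$. This curve can be taken to be a broken geodesic, and a single geodesic if $U$ is a convex normal neighbourhood \cite{ONeill}.

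\section{Kinematics of maximal acceleration without a background}

In this section we first recover the metric from the allowed world lines. We then show which postulates guarantee that there is a metric to be recovered.

\subsection{World lines of bounded acceleration}

A \emph{world line} is the image of an injective smooth timelike curve defined on a compact interval of positive length. For $0<A<\infty$, let $\W(h,A)$ be the family of world lines on which $a<A$ everywhere. These are the world lines on which the clock \eqref{tau} keeps running. We regard $\W(h,A)$ only as a family of subsets of the set $M$.

The family is unchanged if $(h,A)$ is replaced by $(k^2h,A/k)$ with $k>0$ constant. This choice of unit is the only ambiguity.

\begin{theorem}\label{sharp}
Let $(M,h)$ and $(M',h')$ be spacetimes of dimension at least two. Let $\Phi:M\to M'$ be a bijection of sets that carries $\W(h,A)$ onto $\W(h',A')$. Then $\Phi$ is a smooth diffeomorphism and
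\begin{align*}
A'^2\,\Phi^*h'=A^2\,h .
\end{align*}
\end{theorem}

There may be several maximal accelerations, depending on the particle or the interaction \cite{Feoli}. In that case we may know only that the physical world lines include $\W(h,A_0)$ and are included in $\W(h,A_1)$. This is still enough.

\begin{theorem}\label{rough}
Let both spacetimes have dimension at least three. Let $\Phi:M\to M'$ be a bijection of sets such that, for some positive constants $A_0,A_1,A_0',A_1'$,
\begin{align}
\Phi\big(\W(h,A_0)\big)\subset\W(h',A_1'),\qquad
\Phi^{-1}\big(\W(h',A_0')\big)\subset\W(h,A_1).
\label{H}
\end{align}
Then $\Phi$ is a smooth diffeomorphism and $\Phi^*h'$ is a constant multiple of $h$.
\end{theorem}

The hypothesis of Theorem \ref{sharp} is a special case of \eqref{H}. We prove both theorems for homeomorphisms in Section \ref{s:homeo}, and we show in Section \ref{s:top} that $\Phi$ is always a homeomorphism.

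\subsection{Proper time from the counting of echoes}

Let $\gamma\in\W(h,A)$ be given a direction, and let $p$ be an interior point of $\gamma$. Let $U$ be an open neighbourhood of $p$ inside a small chart, time oriented by $\gamma$. We write $I^\pm$ for chronological futures and pasts within $U$.

A \emph{probe} is a member of $\W(h,A)$ that is contained in $U$ and coincides with $\gamma$ on some segment ending at $p$. Let $R$ be the set of events visited by probes after $p$. For $q\in\gamma$ shortly after $p$, define
\begin{align}
T_+(q)&=\inf\{r:\ R\subset I^+(q)\cup I^-(r)\},\label{Tp}\\
T_-(q)&=\sup\{r:\ I^+(q)\cap I^-(r)\subset R\},\label{Tm}
\end{align}
where $r$ ranges over the points after $q$ on the segment of $\gamma$ in $U$ through $p$.

These maps have a simple meaning. Suppose that a light signal leaves $\gamma$ at $q$. Then $T_+(q)$ is the latest arrival of an echo from a probe, and $T_-(q)$ is the earliest arrival of an echo from an event that no probe can reach. The observer sends a new signal at each arrival and counts the echoes until a fixed event $m\in\gamma$ has been passed:
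\begin{align*}
N_\pm(q)=\min\{k:\ T_\pm^k(q)\text{ is later than }m\}.
\end{align*}
No metric enters these definitions, except through $\W(h,A)$ and the local chronological relation.

\begin{proposition}\label{count}
There is a neighbourhood $U_0$ of $p$ with the following property. For every open $U$ with $p\in U\subset U_0$, and every $m$ after $p$ and close enough to it, the numbers $N_\pm(q)$ are defined for $q$ between $p$ and $m$, and
\begin{align}
\lim_{q\to p}\ s(p,q)\,N_\pm(q)=\frac{1}{A\pm a(p)} ,
\label{limit}
\end{align}
where $s(p,q)$ is the $h$-length of $\gamma$ from $p$ to $q$.
\end{proposition}

\begin{proof}
Choose a small chart in which $h$ has the Minkowski form at $p$ and $\gamma(t)=(t,\vec0)$, where $t$ is the proper time from $p$. Let $\vec a$ be the acceleration of $\gamma$ at $p$, so that $a=|\vec a|<A$.

\emph{The region reached by the probes.} For a timelike curve $\vec y(t)$, put $\vec v=d\vec y/dt$ and $\vec w=d^2\vec y/dt^2$. Its proper acceleration at the event $x$ has the form $|E(x,\vec v)\vec w+\vec b(x,\vec v)|$. Here $E$ and $\vec b$ are continuous, $E(p,\vec0)$ is the identity and $\vec b(p,\vec0)=\vec a$. Hence, for each $\epsilon>0$ and all $(x,\vec v)$ close enough to $(p,\vec0)$:
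\begin{itemize}
\item[(i)] if the proper acceleration is below $A$, then $|\vec w+\vec a|<A+\epsilon$;
\item[(ii)] if $|\vec w+\vec a|\leq A-\epsilon$, then the proper acceleration is below $A$.
\end{itemize}
By (i) with $\epsilon=A$, there are $U_0$ and $\nu>0$ such that probes satisfy $|\vec w|<3A$ while $x\in U_0$ and $|\vec v|\leq\nu$. Shrink $U_0$ so that $3A|t|<\nu$ on it. Probes have $\vec y=\vec v=\vec0$ at $t=0$, so they all satisfy $|\vec v|\leq3At$ for $t\geq0$. Thus (i) applies to all probes uniformly for small $t$. Let $R_t$ be the section of $R$ at time $t$, and put
\begin{align*}
B_t(\rho)=\{\vec y:\ |\vec y+\tfrac12\vec a\,t^2|\leq\tfrac12\rho\,t^2\}.
\end{align*}
Integrating (i) twice gives $R_t\subset B_t(A+\epsilon)$ for small $t$.

Conversely, let $2\epsilon<A-a$ and $|\vec e+\vec a|\leq A-2\epsilon$, so that $|\vec e\,|<2A$. Choose a smooth function $\chi$ that vanishes on $(-\infty,0]$, with $\chi(1)=1/2$ and $0\leq\chi''\leq1+\epsilon/(2A)$. The curve $\vec y(\lambda)=t^2\chi(\lambda/t)\,\vec e$, $|\lambda|\leq t$, has $\vec w=\chi''\vec e$. The ball $|\vec w+\vec a|\leq A-2\epsilon$ contains $\vec0$ and $\vec e$, so along this curve $|\vec w+\vec a|\leq A-\epsilon$. By (ii) it is a probe for small $t$, uniformly in $\vec e$, and it ends at $(t,\frac12\vec e\,t^2)$. Therefore
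\begin{align*}
B_t(A-2\epsilon)\subset R_t\subset B_t(A+\epsilon)
\end{align*}
for small $t$. Since $\epsilon$ is arbitrary,
\begin{align}
\sup_{\vec y\in R_t}|\vec y|=\tfrac12(A+a)t^2+o(t^2),\qquad
\inf_{\vec y\notin R_t}|\vec y|=\tfrac12(A-a)t^2+o(t^2).
\label{radii}
\end{align}

\emph{The delay of one echo.} In a small chart, a timelike curve whose end points are close to $p$ stays close to $p$. So for each $\epsilon>0$, and for $x=(t,\vec y)$ and $\gamma(t_0)$ close enough to $p$,
\begin{align}
t-t_0>(1+\epsilon)|\vec y|\ \Longrightarrow\ x\in I^+(\gamma(t_0))\ \Longrightarrow\ t-t_0>(1-\epsilon)|\vec y| .
\label{cones}
\end{align}
The same holds with time reversed. Take $q=\gamma(t_0)$ and $r=\gamma(t_0+\delta)$, where $\delta=\beta t_0^2$ and $\beta>0$ is fixed. We choose $\epsilon$ small in terms of $\beta$, and then let $t_0$ be small.

By \eqref{cones}, a point near $p$ with $|\vec y|<\delta/(2+2\epsilon)$ lies in $I^+(q)$ if $t\geq t_0+\delta/2$, and in $I^-(r)$ if $t\leq t_0+\delta/2$. If $\beta>A+a$, then by \eqref{radii} every probe satisfies this inequality for $0<t\leq t_0+\delta$. At later times it remains in $I^+(q)$. So the inclusion in \eqref{Tp} holds. If $\beta<A+a$, then $R_{t_0+\delta/2}$ contains a point with $|\vec y|\geq\delta/(2-2\epsilon)$. This point is in neither $I^+(q)$ nor $I^-(r)$, so the inclusion fails.

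Similarly, $I^+(q)\cap I^-(r)$ lies in the set where $t_0<t<t_0+\delta$ and $|\vec y|<\delta/(2-2\epsilon)$. It contains the disc $t=t_0+\delta/2$, $|\vec y|<\delta/(2+2\epsilon)$. So the inclusion in \eqref{Tm} holds if $\beta<A-a$ and fails if $\beta>A-a$.

Both inclusions are monotone in $r$. In terms of the parameter $t$, we conclude that
\begin{align*}
T_\pm(t)=t+(A\pm a)\,t^2+o(t^2).
\end{align*}

\emph{The count.} The rest is the classical estimate for iteration near a parabolic fixed point. We have $1/t-1/T_\pm(t)\to A\pm a$ as $t\to0$. Choose $m$ so that this difference is defined and exceeds $(A-a)/2$ up to $m$. Then $N=N_\pm(t)$ is finite, and with $t_k=T_\pm^k(t)$,
\begin{align*}
\frac1t-\frac1{t_N}=\sum_{k=0}^{N-1}\Big(\frac1{t_k}-\frac1{t_{k+1}}\Big).
\end{align*}
Given $\epsilon>0$, there is $\mu>0$ such that the terms with $t_k\leq\mu$ are within $\epsilon$ of $A\pm a$. The other terms have sum at most $1/\mu$, so their number is bounded independently of $t$. Since $1/t_N$ is also bounded, \eqref{limit} follows.
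\end{proof}

Thus $1/N_\pm$ measures $(A\pm a)\,ds$. As $q\to p$,
\begin{align}
A\,s(p,q)\sim\frac12\Big(\frac1{N_+}+\frac1{N_-}\Big),\qquad
A\,\tau(p,q)\sim\frac1{\sqrt{N_+N_-}},
\label{means}
\end{align}
and $(N_--N_+)/(N_-+N_+)\to a(p)/A$. The two proper times of the dichotomy are the arithmetic and the geometric mean of the same two quantities. Free fall is recognized by the condition $N_+/N_-\to1$.

\subsection{Recovery of the metric on a given topological space}\label{s:homeo}

In this subsection $\Phi$ is assumed to be a homeomorphism. The two dimensions are then equal.

\begin{lemma}\label{chron}
Let $\Phi$ be a homeomorphism satisfying \eqref{H}. Every $p\in M$ has arbitrarily small open neighbourhoods $U$ such that $U$ and $U'=\Phi(U)$ lie in small charts and, after possibly reversing $t'$, we have $x\ll_Uy$ if and only if $x'\ll_{U'}y'$.
\end{lemma}

\begin{proof}
Take $U$ convex normal, and so small that $U$ and $U'$ lie in small charts. The set of pairs $(x,y)$ with $x\ll_Uy$ is connected, because the exponential map identifies it with an open subset of $TU$ that has connected non-empty fibres. The geodesic from $x$ to $y$ is mapped to a world line in $U'$. So the continuous function $t'(y')-t'(x')$ does not vanish on this set, and we may assume it is positive. This proves one implication.

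Conversely, let $x'\ll_{U'}y'$, and join these points by a future directed broken timelike geodesic in $U'$. The preimage of each piece is a world line in $U$. It is future directed by the first implication, so $x\ll_Uy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} for homeomorphisms]
Let $p$ be an interior point of $\gamma\in\W(h,A)$, and let $\gamma'=\Phi(\gamma)$. Take $U$ as in Lemma \ref{chron}, and take $U$ and $m$ so that Proposition \ref{count} applies in both spacetimes. The map $\Phi$ preserves the probes, the sets $I^\pm$ and the order along $\gamma$. Hence $N'_\pm(q')=N_\pm(q)$, and \eqref{limit} gives
\begin{align*}
\lim_{q\to p}\frac{s'(p',q')}{s(p,q)}=\frac{A+a}{A'+a'}=\frac{A-a}{A'-a'} .
\end{align*}
The common value is therefore $A/A'$, and $a'/A'=a/A$. A continuous function with constant right derivative is affine. After rescaling $h'$ so that $A'=A$, we find that $\Phi$ and $\Phi^{-1}$ preserve the lengths of the allowed world lines and map timelike geodesics to timelike geodesics.

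Smoothness follows by using distance functions as coordinates, as in \cite{HKM}. Let $V$ and $V'$ be convex normal neighbourhoods of $p$ and $p'$ with $\Phi(V)\subset V'$. For $r,x\in V$ put $\sigma_r(x)=h(\exp_r^{-1}x,\exp_r^{-1}x)$, and define $\sigma'$ in the same way on $V'$. Choose $n$ timelike geodesic segments in $\Phi(V)$, from $p'$ to points $r_1',\dots,r_n'$, with linearly independent initial vectors. By the Gauss lemma, the functions $\sigma'_{r_i'}$ are coordinates near $p'$.

Each $r_i=\Phi^{-1}(r_i')$ is joined to $p$ by a timelike geodesic in $V$, and hence also to every $x$ near $p$. Therefore $\sigma'_{r_i'}(\Phi(x))=\sigma_{r_i}(x)$, and $\Phi$ is smooth. The same holds for $\Phi^{-1}$. Finally, $\Phi^*h'$ and $h$ agree on the open set of timelike vectors, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough} for homeomorphisms]
By Lemma \ref{chron} and the HKMM theorem, applied to $U$ and $U'$, the map $\Phi$ is a smooth diffeomorphism and $\Phi^*h'=e^{2\phi}h$. With respect to $e^{2\phi}h$, an $h$-geodesic with unit tangent $u$ has proper acceleration given by
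\begin{align}
a'^2=e^{-2\phi}\big[\,d\phi(u)^2-h^{-1}(d\phi,d\phi)\,\big].
\label{conf}
\end{align}
By \eqref{H}, this is less than $A_1'^2$ for every unit timelike $u$. A non-zero linear form is unbounded on the unit hyperboloid. Hence $d\phi=0$.
\end{proof}

Both arguments are local. They show that, under the hypothesis of either theorem, a restriction of $\Phi$ that is a homeomorphism between open sets is a homothety on each component.

\subsection{Recovery of the topology}\label{s:top}

Now let $\Phi$ be any bijection satisfying the hypothesis of Theorem \ref{sharp} or of Theorem \ref{rough}. We call the members of $\W(h,A_0)$ and of $\W(h',A_0')$ \emph{slow}. Let $Z\subset M$ and $Z'\subset M'$ be the sets where $\Phi$ and $\Phi^{-1}$ are discontinuous. We must show that they are empty. Each of the first four steps also holds with the two spacetimes exchanged.

We will use the following deformation. Let $\gamma$ be slow, and let $J$ be an open interval around an interior parameter value $s_0$. In a chart, add to $\gamma$ the term $\psi(s)\,(q-\gamma(s_0))$, where $\psi$ is a bump function supported in $J$ with $\psi(s_0)=1$. The new curve passes through $q$. As $q\to\gamma(s_0)$, the added term tends to zero in every $C^k$ norm. Being embedded, timelike and slow is an open condition in the $C^2$ topology, so the new curve is slow when $q$ is close enough to $\gamma(s_0)$.

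\medskip\noindent
\emph{Step 1. The restriction of $\Phi$ to a slow world line $\gamma$ is a homeomorphism onto its image.}

Every segment of $\gamma$ is slow, so its image is a connected subset of the arc $\Phi(\gamma)$. In terms of parameters, $\Phi$ is therefore a bijection between compact intervals with the intermediate value property. Such a map is monotone and continuous.

\medskip\noindent
\emph{Step 2. If $\Phi$ maps an open set $V$ into a small chart, then it is continuous on $V$.}

Let $p=\gamma(0)$, where $\gamma$ is a timelike geodesic in $V$, and let $\delta>0$ be small. Every $q$ close enough to $p$ lies on a slow world line in $V$ from $\gamma(-\delta)$ to $\gamma(\delta)$. Its image is a timelike curve in the small chart. Its coordinate diameter is therefore at most three times the difference of $t'$ between its end points. By Step 1, both end points tend to $p'$ as $\delta\to0$. This proves continuity at $p$.

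There are two consequences. First, $Z$ is closed, since a point of continuity has a neighbourhood that is mapped into a small chart. Second,
\begin{itemize}
\item[($*$)] if $p\in Z$ and $W$ is any small chart of $M'$, then there are points arbitrarily close to $p$ whose images lie outside $W$.
\end{itemize}

\medskip\noindent
\emph{Step 3. $Z\neq M$.}

We adapt Malament's idea of threading one curve through a sequence of displaced points \cite{Mal}. Suppose that $Z=M$. Take a short timelike geodesic $\gamma$ with interior point $p=\gamma(0)$, and a small chart $W$ around $p'$. Choose disjoint intervals $J_k$ around parameter values $s_k\downarrow0$, for $k\geq2$.

By ($*$), there is $q_k$ with $\Phi(q_k)\notin W$, so close to $\gamma(s_k)$ that the deformation through $q_k$ supported in $J_k$ has $C^k$ norm below $2^{-k}\epsilon$. For small $\epsilon$, the sum of these deformations gives a smooth slow world line that contains $p$ and all the $q_k$. Along it $q_k\to p$, while $\Phi(q_k)\notin W$. This contradicts Step 1.

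\medskip\noindent
\emph{Step 4. Let $p=\gamma(0)\in Z$ be an interior point of a slow world line. Let $u$ be the unit tangent of $\Phi(\gamma)$ at $p'$, in the direction of increasing parameter, and let $W$ be a small chart around $p'$. There are $\kappa,\delta>0$ such that, for each $\lambda\in(0,\delta)$, some point $z_\lambda\in Z'$ satisfies}
\begin{align}
|z_\lambda-p'-\lambda u|\leq\kappa\lambda^2 .
\label{z}
\end{align}

By ($*$), for large $k$ there are slow deformations $\gamma_k$ of $\gamma$, supported in $(-1/k,1/k)$, such that $\Phi(\gamma_k(0))\notin W$ and the segments $\gamma_k([-1/k,0])$ shrink to $p$. Parametrize $\Phi(\gamma_k)$ by proper time as $\beta_k(\lambda)$, with $\beta_k(0)=\Phi(\gamma(-1/k))$. For $\lambda\leq0$ it coincides with $\Phi(\gamma)$. Hence $(\beta_k(0),\dot\beta_k(0))\to(p',u)$.

Fix a compact neighbourhood of $(p',u)$ in the unit tangent bundle of $W$. While $(\beta_k,\dot\beta_k)$ is in this neighbourhood, the bound $a'<A_1'$ gives a coordinate bound $|\ddot\beta_k|\leq2\kappa$ that is independent of $k$. So there is $\delta>0$, with $\kappa\delta<|u|$, such that for large $k$ the lifted curve cannot leave the neighbourhood before $\lambda=\delta$. In particular, $\beta_k$ reaches $\Phi(\gamma_k(0))$ only after that time.

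For fixed $\lambda\in(0,\delta)$, it follows that $\Phi^{-1}(\beta_k(\lambda))$ lies in $\gamma_k([-1/k,0])$ and tends to $p$. A subsequence of $\beta_k(\lambda)$ converges to a point $z_\lambda$, which satisfies \eqref{z} by Taylor's formula. Since $\kappa\delta<|u|$, we have $z_\lambda\neq p'$, and thus $\Phi^{-1}(z_\lambda)\neq p$. So $\Phi^{-1}$ is discontinuous at $z_\lambda$.

\medskip\noindent
\emph{Step 5. $Z$ and $Z'$ are empty.}

Since $Z'$ is closed, Step 4 gives $\Phi(Z)\subset Z'$. By symmetry, $\Phi(Z)=Z'$. Therefore $\Phi$ restricts to a homeomorphism between the open sets $M\setminus Z$ and $M'\setminus Z'$. By Section \ref{s:homeo}, it is a homothety on each component.

Suppose that $Z'$ is not empty. By Step 3 and connectedness, it has a boundary point. In a small chart around this point, choose a nearby point outside $Z'$, and let $B$ be the largest open coordinate ball centred there that misses $Z'$. Then $\partial B$ contains a point $p'\in Z'$.

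The timelike vectors at $p'$ do not lie in a hyperplane. So there is a short timelike geodesic $\beta$ that starts at $p'$, enters $B$ transversally and stays in $B$. Its preimage is a world line that starts at $p\in Z$ and has zero acceleration away from $p$. It is therefore a geodesic, and we can extend it slightly beyond $p$ to a slow world line $\gamma$. Since $\Phi(\gamma)$ contains $\beta$, the vector $u$ of Step 4 can be taken to be $\dot\beta(0)$. Then \eqref{z} gives $z_\lambda\in B\cap Z'$ for small $\lambda$, which is a contradiction.

\medskip
Thus $\Phi$ is a homeomorphism. This completes the proofs of Theorems \ref{sharp} and \ref{rough}.\hfill$\square$

\subsection{An exact theory on the second jet bundle}

So far the family of world lines was assumed to come from some metric. We now start from a connected four-manifold $M$ with no metric. Let $(x,v,w)=(x,\dot x,\ddot x)$ be coordinates on the second jet bundle. A change of coordinates acts on each fibre by
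\begin{align}
(v,w)\mapsto\big(Lv,\ Lw+Q(v,v)\big),
\label{LQ}
\end{align}
where $L$ is an invertible linear map and $Q$ is a symmetric bilinear map.

A \emph{clock} consists of a non-empty open set $\mathcal A$ of allowed jets, all with $v\neq0$, and a smooth function $F:\mathcal A\to(0,\infty)$. We require that the reparametrizations $(v,w)\mapsto(\lambda v,\lambda^2w+\mu v)$, with $\lambda>0$, preserve $\mathcal A$ and multiply $F$ by $\lambda$. The time $\tau=\int F$ is then independent of the parameter.

Let $C_x$ be the open cone of allowed velocities at $x$. For $v\in C_x$, let $K_x(v)\subset\R^4/\R v$ be the open set of allowed $w$ modulo $v$. We make four postulates.

\begin{itemize}
\item[(P1)] \emph{Maximal speed and acceleration.} At each $x$, in suitable coordinates, $v^0>0$ and $|\vec v|/v^0$ is bounded on $C_x$. Each set $K_x(v)$ is bounded.
\item[(P2)] \emph{Equivalence of events.} There is one model $(\mathcal A_0,F_0)$ on $\R^4\times\R^4$ such that, near each event, a smooth field of transformations $(L_x,Q_x)$ takes $(\mathcal A_x,F_x)$ to the model.
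\item[(P3)] \emph{Relativity.} The group $G$ of transformations \eqref{LQ} that preserve the model acts transitively on its states of maximal acceleration. These are the pairs $(v,w)$ with $v\in C$ and $w\in\partial K(v)$, taken up to reparametrization.
\item[(P4)] \emph{Inertia.} A curve whose acceleration is at each instant the barycentre of $K_x(\dot x)$ makes $\tau$ stationary under compactly supported variations.
\end{itemize}

The barycentre is preserved by affine maps, so (P4) is covariant. The proof below shows that, by (P1)--(P3), these curves are allowed.

\begin{theorem}\label{exist}
A clock satisfies (P1)--(P4) if and only if there are a time oriented Lorentzian metric $h$, a constant $A>0$ and a positive function $f$ on $[0,1)$ such that $\mathcal A$ consists of the future timelike jets with $a<A$, and
\begin{align}
d\tau=f(a/A)\,ds .
\label{general}
\end{align}
Here $f(0)=1$, and $f(|\vec\xi\,|)$ is smooth on the open unit ball of $\R^3$. The triple $(h,A,f)$ is unique.
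\end{theorem}

The passage from isotropy to an ellipsoid in the proof goes back to Helmholtz and Lie. The use of symmetries of second jets to produce a connection is due to Ehlers and K\"ohler \cite{EK}.

\begin{proof}
Assume (P1)--(P4), and work first in the model. The group $G$ is a closed subgroup of the group of all transformations \eqref{LQ}, so it is a Lie group. Let $H$ be the group of its linear parts. Let $\bar w(v)$ be the barycentre of $K(v)$. For $(L,Q)\in G$,
\begin{align}
\bar w(Lv)=L\bar w(v)+Q(v,v)\pmod{Lv}.
\label{bary}
\end{align}

\emph{The accelerations form an ellipsoid.} Let $G_v$ consist of the elements of $G$ with $Lv=\lambda v$ for some $\lambda>0$. It acts affinely on $\R^4/\R v$ by $w\mapsto\lambda^{-2}(Lw+Q(v,v))$, and it preserves $K(v)$. It therefore preserves the barycentre of $K(v)$ and the Euclidean structure defined by its second moments. By (P3), $\partial K(v)$ is a single orbit, so it lies in a sphere centred at $\bar w(v)$. A non-empty bounded open set whose boundary lies in a sphere is the open ball. Thus $K(v)$ is this ball, and it contains $\bar w(v)$.

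The function $\ell(v)=F_0(v,\bar w(v))$ is now defined. It is positive, homogeneous of degree one and $H$-invariant. Hence $\lambda=1$ on $G_v$.

\emph{The velocities form a round cone.} Consider the covectors $\theta$ with $\theta(v)=1$ and $\theta\geq0$ on $C$. They form a convex set, which is compact because $C$ is open, and which has non-empty relative interior by (P1). Its barycentre $\theta_v$ is $G_v$-invariant and lies in the interior of the dual cone of $C$. So $G_v$ fixes $v$ and acts on $\ker\theta_v\cong\R^4/\R v$ by orthogonal maps, transitively on spheres. Its image in $O(3)$ has dimension at least two. Since $\mathfrak{so}(3)$ has no two-dimensional subalgebra, the image contains $SO(3)$.

The section $\{y\in\ker\theta_v:\ v+y\in C\}$ is bounded, open and invariant under rotations. Its convex hull is therefore an open ball. Thus the convex hull of $C$ is the future timelike cone of a Lorentzian form $\eta$. The group $H$ preserves this cone, so it acts by isometries on the hyperbolic space of its rays. The rays of $C$ form an open orbit. An open orbit of a group of isometries is also closed, so $C$ is the whole cone.

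By conjugation, $H$ contains the $\eta$-rotations about every $v\in C$. These generate a non-trivial normal subgroup of the simple group $S=SO^\uparrow(1,3)$, so $S\subset H$. We can therefore normalize $\eta$ so that $\ell(v)^2=\eta(v,v)$. Moreover, $K(v)-\bar w(v)$ is the ball of radius $A\,\eta(v,v)$ in $v^\perp\cong\R^4/\R v$, for a constant $A>0$.

\emph{The barycentres define a connection.} Let $\mathcal Q$ be the finite-dimensional space of maps $v\mapsto Q(v,v)\bmod v$ on $C$. The group $S$ acts on maps by $(L\cdot\bar w)(v)=L\bar w(L^{-1}v)$. By \eqref{bary}, $L\cdot\bar w-\bar w\in\mathcal Q$. This difference depends continuously on $(L,Q)\in G$, and hence on $L$, since $S$ is a quotient of its preimage in $G$. So $\mathcal Q+\R\bar w$ is a finite-dimensional representation of $S$, which is trivial modulo $\mathcal Q$.

By Weyl's theorem on complete reducibility, $\bar w-w_0$ is $S$-invariant for some $w_0\in\mathcal Q$. Its value at $v$ is fixed by all rotations about $v$, so it vanishes. After changing the model by a transformation \eqref{LQ} with $L=1$, we may assume that $\bar w=0$.

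Now \eqref{bary} and reparametrization invariance show that $(L,0)\in G$ for all $L\in S$. Let $w^\perp$ be the part of $w$ that is $\eta$-orthogonal to $v$, and put
\begin{align*}
\xi=\frac{\big(-\eta(w^\perp,w^\perp)\big)^{1/2}}{A\,\eta(v,v)} .
\end{align*}
Then $\mathcal A_0$ is the set where $v\in C$ and $\xi<1$, and $F_0=f(\xi)\,\eta(v,v)^{1/2}$, with $f$ as in the statement.

\emph{The connection is that of Levi-Civita.} By (P2), the forms $h_x=L_x^*\eta$ are smooth in $x$. They define a global time oriented Lorentzian metric, because
\begin{align}
h_x(v,v)=F\big(x,v,\bar w_x(v)\big)^2\qquad\text{for }v\in C_x .
\label{hF}
\end{align}
The barycentres are $\bar w_x(v)=-\Gamma_x(v,v)$ modulo $v$, where $\Gamma_x=L_x^{-1}Q_x$ is smooth. For every allowed initial velocity, take the local solution of $\ddot x=-\Gamma_x(\dot x,\dot x)$.

A variation of size $\epsilon$ of this curve has $\xi=O(\epsilon)$. Since $f(|\vec\xi\,|)$ is smooth and even, $f(\xi)=1+O(\epsilon^2)$. So $\tau$ and the $h$-length have the same first variation. By (P4), the curve is a reparametrized geodesic of $h$. Hence $\Gamma_x(v,v)$ agrees modulo $v$ with the Levi-Civita connection of $h$. This means that $\xi=a/A$, which proves \eqref{general}.

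Formula \eqref{hF} shows that $h$ is unique, and then so are $A$ and $f$.

Conversely, let the clock have the form \eqref{general}. Then (P1) is clear. Normal coordinates built on a smooth local orthonormal frame give (P2), and the Lorentz group gives (P3). The comparison of first variations above gives (P4).
\end{proof}

Theorem \ref{exist} holds on the whole range $0\leq a<A$ and needs no analyticity. Suppose in addition that $F^2$ is a polynomial of degree at most two in $w$ and that it tends to zero at maximal acceleration. Invariance under rotations then forces $f(\xi)^2=1-\xi^2$, which is the proper time \eqref{tau}.

\subsection{A critical view on the reconstruction}

Both inclusions in \eqref{H} are needed. On $\R^n$, take $h=dt^2-d\vec y^{\,2}$ and $h'=4dt^2-d\vec y^{\,2}$. A world line in $\W(h,A)$ has $|d\vec y/dt|<1$ and $|d^2\vec y/dt^2|<A$. Its $h'$-acceleration is therefore less than $(4/3)^{3/2}A/4<A$. The identity maps $\W(h,A)$ into $\W(h',A)$, and it is not conformal.

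The finiteness of the bound is also needed, since every conformal rescaling preserves the family of all world lines. This has a bearing on the effective metrics $\sigma^2(x)\,h$ used in applications of Caianiello's model \cite{FLPS}. By \eqref{conf}, wherever $d\sigma\neq0$ the geodesics of each of the two metrics have unbounded acceleration with respect to the other. The two metrics cannot be backgrounds for the same bound.

The procedure of Proposition \ref{count} is an idealization, like the constructions in \cite{EPS,Perlick}. It uses all the allowed probes, and the limit \eqref{limit} involves intervals shorter than $1/A$. It applies to theories with smooth world lines, which include all those reviewed in \cite{GN}. It does not apply as it stands if $1/A$ is an actual discreteness scale. Finally, our proof of Theorem \ref{rough} uses the HKMM theorem and does not cover $n=2$.

\section{Conclusions}

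A theory of maximal acceleration does not need a Lorentzian metric as an independent ingredient. The allowed world lines determine the topology, the smooth structure and the metric, and the maximal acceleration supplies the unit of length. By \eqref{means}, the Lorentzian time and Caianiello's time come from the same two counts, so there is no dichotomy between them. This reconstruction takes place at the actual value of $A$.

Conversely, postulates (P1)--(P4) define the theory on the second jet bundle without any metric and without an expansion in $a/A$. They exclude non-Lorentzian Finsler backgrounds. The only freedom left, besides the metric and the value of $A$, is the function $f$ that describes how a clock responds to acceleration.

It remains open how accurately the metric is determined by finitely many world lines observed with finite resolution. Such an estimate would be needed to carry these results over to theories with a minimal time.

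\end{document}
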